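# Exact Solution of the *N*-dimensional Radial Schrödinger Equation with the Generalized Cornell Potential for All States and Unconstrained Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract**

The *N*-dimensional radial Schrödinger equation with the generalized Cornell potential is solved for every bound state, with no relation imposed among the couplings. The equation is reduced exactly to a tridiagonal matrix generated by a single Laplace transform. The energies are the roots of a convergent continued fraction, and the wave functions are geometrically convergent series. Changing one entry of the truncated matrix turns its upper bounds into lower bounds. With $m+1$ rows, the two bounds for the $n$-th level differ by at most $C\,8^{-(m-s_n)}$, where $s_n=2n+O(\sqrt n)$ and $C$ is independent of $n$ and $m$. The exact asymptotic errors are also found: they fall by a factor tending to 9 per row, and their ratio tends to 3. The closed formula proposed earlier for this potential is shown to hold for at most one level of each angular momentum.

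**Keywords:** Schrödinger equation, Cornell potential, Laplace transformation, continued fractions, eigenvalue bounds

## 1. Introduction

Sums of Coulomb, linear and harmonic terms are used to model heavy quarkonia, quantum dots and atoms in plasmas. Abu-Shady, Abdel-Karim and Khokha [1] studied the generalized Cornell potential

$$V(r)=a_1r^2+a_2r-\frac{a_3}{r}-\frac{a_4}{r^2}+a_5,\qquad a_1>0, \tag{1}$$

in $N$ dimensions by the Laplace transformation. Their energies are the values at $s=n$ of

$$E(s)=\sqrt{\frac{a_1}{2\mu}}\,(2s+2+2\nu)-\frac{a_2^2}{4a_1}+a_5,\qquad 2\nu=\sqrt{(N+2\ell-2)^2-8\mu a_4}. \tag{2}$$

These values do not depend on $a_3$, so they cannot be the spectrum in general. Polynomial solutions with integer $s$ exist only when the couplings satisfy an algebraic constraint [2–4]. Recent closed-form solutions, in polynomials [5] or in Hermite functions [6], are constrained as well.

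Several methods apply to unconstrained couplings. The equation is of biconfluent Heun type [7], and its Taylor series leads to Hill determinants and continued fractions [8, 9]. These can converge to wrong values [10]. Rayleigh–Ritz calculations give upper bounds [3, 4], and envelope theory gives bounds of fixed accuracy [11]. Converging two-sided bounds are available from moment methods [12] and from finite elements [13].

Two works on the related sextic oscillator are closest to the present one. Handy, Vrinceanu and Gupta [14] expanded the states in orthogonal polynomials of the kind used below, and reported exponential convergence on numerical grounds. Breden and Chu [15] factorized the operator that corresponds to $s=0$, for a nonsingular weight, into bidiagonal matrices. They used this in computer-assisted proofs, including an enclosure of the spectral gap at a given coupling.

In this paper, the $n$-th level is written as $E(s_n)$, and the real number $s_n$ is determined for all couplings. We obtain:

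1. an exact quantization condition and the wave functions, for either sign of $a_2$ and $a_3$ (Theorem 1);
2. upper and lower bounds for every level from two explicit polynomials (Theorem 2);
3. a geometric error bound that is uniform over the whole spectrum, and the exact asymptotic error (Theorem 3).

To our knowledge these results are new. "Exact" is meant as for the Mathieu equation: the energies are the roots of an explicit convergent expression.

The paper is arranged as follows. Sec. 2 describes the Laplace transform and the polynomials that it generates. Sec. 3 derives the solution and the bounds. Sec. 4 discusses special cases, quarkonium masses and other methods. Sec. 5 concludes.

## 2. Overview of the Laplace Transform and Its Orthogonal Polynomials

Let $\nu\ge0$, let $b$ be real, and put

$$w(x)=x^{2\nu}e^{-x^2-bx},\qquad x>0. \tag{3}$$

The moments of $w$ are $(-1)^i\Phi^{(i)}(b)$, where

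$$\Phi(z)=\mathcal L\{x^{2\nu}e^{-x^2}\}(z)=2^{-\nu-1/2}\,\Gamma(2\nu+1)\,e^{z^2/8}D_{-2\nu-1}(z/\sqrt2) \tag{4}$$

and $D$ is the parabolic cylinder function. Let $p_j$ be the orthonormal polynomials of $w$, with positive leading coefficients. They are complete in $L^2(w)$ because $w$ decays faster than an exponential. The facts about them collected below are classical in substance [16, 17], and we derive the forms that we need.

Put $x=\xi^2$ and $\kappa=2\nu+\frac12$. The monic orthogonal polynomials of $W=|\xi|^{2\kappa}e^{-\xi^4-b\xi^2}$ on the real line obey

$$\xi S_k=S_{k+1}+\gamma_kS_{k-1},\qquad \gamma_0=0,\qquad \gamma_k=h_k/h_{k-1}>0, \tag{5}$$

where $h_k=\int S_k^2W\,d\xi$. Moreover $p_j(\xi^2)=S_{2j}(\xi)/\sqrt{h_{2j}}$. For odd $k+i$, integration by parts gives

$$\int (S_kS_i)'\,W\,d\xi=\int S_kS_i\Big(4\xi^3+2b\xi-\frac{2\kappa}{\xi}\Big)W\,d\xi. \tag{6}$$

The integral $\int S_kS_{k-1}\xi^{-1}W\,d\xi$ is $0$ for even $k$ and $h_{k-1}$ for odd $k$. Thus $i=k-1$ yields Freud's equation

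$$4\gamma_k(\gamma_{k-1}+\gamma_k+\gamma_{k+1})+2b\gamma_k=k+\kappa\,[1-(-1)^k],\qquad \gamma_1=-\frac{\Phi'(b)}{\Phi(b)}. \tag{7}$$

Every $\gamma_k$ is therefore a rational function of $\gamma_1$, $b$ and $\nu$. For even $k$, the values $i<k-1$ in Eq. (6) yield

$$S_k'=kS_{k-1}+4\gamma_k\gamma_{k-1}\gamma_{k-2}S_{k-3}. \tag{8}$$

We also need $\gamma_k$ for large $k$. By Eq. (7) and positivity, $\gamma_k/\sqrt k$ is bounded. Let $U$ and $L$ be its upper and lower limits. Passing to subsequences in Eq. (7) gives $U(U+2L)\le\frac14\le L(L+2U)$, so $U=L$. Hence $\gamma_k\sim t$, where $t=\sqrt{k/12}$.

Direct substitution shows that

$$\hat\gamma_k=t-\frac b{12}+\frac1t\left[\frac{b^2}{288}+\frac{\kappa\,(1-3(-1)^k)}{24}\right] \tag{9}$$

satisfies the recurrence (7) up to $O(k^{-1/2})$. Put $\delta_k=\gamma_k-\hat\gamma_k$. Subtracting the two equations gives

$$\big(\gamma_{k-1}+\gamma_k+\gamma_{k+1}+\tfrac b2+\hat\gamma_k\big)\delta_k=-\hat\gamma_k(\delta_{k-1}+\delta_{k+1})+O(k^{-1/2}).$$

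Thus $|\delta_k|\le\frac13(|\delta_{k-1}|+|\delta_{k+1}|)+C/k$ for all $k$ beyond some $k_1\ge3$.

Take $C'\ge\max(4C,k_1|\delta_{k_1}|)$ and $\theta>0$, and put $z_k=|\delta_k|-C'/k-\theta k$. Then $z_{k_1}\le0$, $z_k\to-\infty$, and $z_k\le\frac13(z_{k-1}+z_{k+1})$ for $k>k_1$. Such a sequence has no positive maximum. Letting $\theta\to0$ gives $\delta_k=O(1/k)$. Consequently, for fixed $i$ and with $\varepsilon=\sqrt{6/j}$,

$$\gamma_{2j+i}=\frac1\varepsilon\exp\left[-\frac{b\varepsilon}{12}+\frac{i+\kappa-3(-1)^i\kappa}{24}\,\varepsilon^2+O(\varepsilon^3)\right]. \tag{10}$$

## 3. Exact Solution of the *N*-dimensional Radial Equation for Unconstrained Couplings

### 3.1 Reduction to a tridiagonal matrix

With $\hbar=1$ and reduced mass $\mu$, the radial equation is

$$\left[\frac{d^2}{dr^2}+\frac{N-1}{r}\frac d{dr}-\frac{\ell(\ell+N-2)}{r^2}+2\mu\,(E-V)\right]\Psi=0. \tag{11}$$

We assume $N\ge2$ and that $\nu\ge0$ in Eq. (2) is real, which excludes the fall to the centre. Define

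$$q=(2\mu a_1)^{1/4},\qquad x=qr,\qquad b=\frac{2\mu a_2}{q^3},\qquad c=\frac{2\mu a_3}{q},\qquad \eta=b\left(\nu+\tfrac12\right)-c. \tag{12}$$

For $u=r^{(N-1)/2}\Psi$ and $E=E(s)$, Eq. (11) becomes $Hu=\lambda u$, where $\lambda=2s+2\nu+2-b^2/4$ and

$$H=H_0+bx-\frac cx,\qquad H_0=-\frac{d^2}{dx^2}+\frac{\nu^2-1/4}{x^2}+x^2. \tag{13}$$

As in [1], we select the branch $u\sim x^{\nu+1/2}$ at the origin. This is the Friedrichs extension.

The Coulomb ground state gives $H_0-x^2-z/x\ge-z^2/(2\nu+1)^2$. Hence, for every $\theta>0$,

$$|b|x+\frac{|c|}x\le\theta H_0+\frac1\theta\left[\frac{b^2}4+\frac{c^2}{(2\nu+1)^2}\right]. \tag{14}$$

Thus $H$ has the form domain of $H_0$ and a discrete spectrum. By Sturm's oscillation theorem [18], the levels $s_0<s_1<\cdots$ are simple, and the $n$-th eigenfunction has exactly $n$ nodes. The eigenvalues of $H_0$ are $4n+2\nu+2$, so the min–max principle with $\theta=n^{-1/2}$ gives $s_n=2n+O(\sqrt n)$.

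The substitution $u=x^{\nu+1/2}e^{-x^2/2-bx/2}f$ leads to

$$T_sf\equiv-xf''-(2\nu+1-bx-2x^2)f'+(\eta-2sx)f=0. \tag{15}$$

The quadratic form of $H-\lambda$ becomes

$$Q_s[f]=\int_0^\infty\big(xf'^2+\eta f^2-2sxf^2\big)\,w\,dx. \tag{16}$$

Let $\mathcal D$ be its domain. It is the completion of $C_c^\infty(0,\infty)$ in the norm given by Eq. (16) with $\eta=1$ and $s=-\frac12$. Polynomials belong to $\mathcal D$. Indeed, a cutoff at infinity is harmless, and a cutoff $\chi$ that rises linearly in $\ln x$ on $[\theta^2,\theta]$ has $\int x\chi'^2dx=1/|\ln\theta|\to0$ as $\theta\to0$.

Write $f=\sum F_jp_j$. Since $xf'^2=\frac14(df/d\xi)^2$, Eqs. (5) and (8) show that the matrix $J(s)$ of $Q_s$ is tridiagonal for every $s$. Its entries $d_j=J_{jj}$ and $e_j=J_{j,j+1}$ are

$$
\begin{aligned}
d_j(s)&=\frac{j^2}{\gamma_{2j}}+4\gamma_{2j-2}\gamma_{2j-1}\gamma_{2j}+\eta-2s(\gamma_{2j}+\gamma_{2j+1})\quad(j\ge1),\qquad d_0(s)=\eta-2s\gamma_1,\\
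e_j(s)&=2(j-s)\sqrt{\gamma_{2j+1}\gamma_{2j+2}}.
\end{aligned}\tag{17}
$$

We have $J(s)=J(0)-2sX$, where, again by Eq. (5),

$$X[F]=\int_0^\infty xf^2w\,dx=\sum_{j\ge0}\Big(\sqrt{\gamma_{2j+1}}\,F_j+\sqrt{\gamma_{2j+2}}\,F_{j+1}\Big)^2. \tag{18}$$

The identity $Q_s(f,p_j)=\int f\,(T_sp_j)\,w\,dx$ holds on $C_c^\infty$, and by continuity on $\mathcal D$. So the equations $Q_s(f,p_j)=0$ read

$$e_{j-1}F_{j-1}+d_jF_j+e_jF_{j+1}=0,\qquad j\ge0,\quad e_{-1}=0. \tag{19}$$

Let $J_m$ be the block of $J$ with indices $0,\dots,m$, let $J_{>m}$ be the complementary block, and let $P_m$ be the projection on the index $m$. The determinants $\Delta_m=\det J_m$ obey

$$\Delta_m=d_m\Delta_{m-1}-e_{m-1}^2\Delta_{m-2},\qquad \Delta_{-1}=1,\quad\Delta_0=d_0. \tag{20}$$

### 3.2 Square-summable solutions

Fix a real $s_*$, let $s_*\le s<j-1$, and put $e=2(j-s)/\varepsilon$. As $j\to\infty$, Eq. (10) gives, uniformly in $s$,

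$$e_{j-1},\,e_j\le(1+o(1))\,e,\qquad e\le(12+o(1))\,\varepsilon^{-3},\qquad d_j(j)\sim16\,\varepsilon^{-3}.$$

It follows that

$$d_j(s)=d_j(j)+2(j-s)(\gamma_{2j}+\gamma_{2j+1})\ge\big(\tfrac43+2-o(1)\big)\,e.$$

Hence there is $k_0\ge1$, depending only on $\nu,b,c,s_*$, such that for $j\ge k_0$ and $s_*\le s<j-1$,

$$0<e_{j-1},\,e_j\le\frac{d_j}{3.3},\qquad \frac34\le\omega_j\equiv\sqrt{\frac{\gamma_{2j+1}}{\gamma_{2j+2}}}\le\frac32. \tag{21}$$

For these $j$ and for $0\le y\le\frac32$,

$$\varphi_j(y)\equiv\frac{e_{j-1}}{d_j-e_jy}\qquad\text{satisfies}\qquad0<\varphi_j(y)\le\frac1{3.3-y},\quad0<\varphi_j'(y)<\frac13. \tag{22}$$

These maps are contractions, and they preserve $[0,0.35]$. So for $j\ge k_0$ and $j>s$ the limit

$$\rho_j=\lim_{m\to\infty}\varphi_{j+1}\circ\cdots\circ\varphi_m(0)\in(0,0.35] \tag{23}$$

exists, and $\rho_j=\varphi_{j+1}(\rho_{j+1})$. A nonzero sequence with $G_{j+1}=-\rho_jG_j$ then solves Eq. (19) for large $j$.

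If $F$ is a square-summable solution, then $e_j(F_jG_{j+1}-F_{j+1}G_j)$ is eventually constant and tends to zero. Therefore *every square-summable solution of Eq. (19) satisfies $F_{j+1}=-\rho_jF_j$ for large $j$.* Since $p_j$ has norm $O(j^{3/4})$ in $\mathcal D$, the series $\sum F_jp_j$ converges in $\mathcal D$.

It follows that polynomials are dense in $\mathcal D$. If $f\in\mathcal D$ is orthogonal to them in $\mathcal D$, its coefficients are square-summable and solve Eq. (19) with $\eta=1$, $s=-\frac12$. Then $f$ is a limit of polynomials in $\mathcal D$, so $f=0$.

Consequently, $s$ is a level exactly when Eq. (19) has a nonzero square-summable solution. Let $\operatorname{ind}$ denote the largest dimension of a space of finite sequences on which a form is negative definite. Density and the min–max principle give

$$\operatorname{ind}J(s)=\#\{n:\ s_n<s\}. \tag{24}$$

### 3.3 Quantization condition and wave functions

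At an integer $s=m\ge0$ we have $e_m=0$, so $J(m)=J_m(m)\oplus J_{>m}(m)$. The first block represents $T_m$ on polynomials of degree at most $m$, and

$$T_mx^j=-j(j+2\nu)x^{j-1}+(bj+\eta)x^j-2(m-j)x^{j+1}.$$

Its eigenvalues are therefore $c_{m,i}-c$. Here $c_{m,0}<\dots<c_{m,m}$ are the eigenvalues of the symmetric tridiagonal matrix of order $m+1$ with

$$A_{jj}=b\left(j+\nu+\tfrac12\right),\qquad A_{j,j+1}=\sqrt{2(j+1)(j+1+2\nu)(m-j)}. \tag{25}$$

By the Perron–Frobenius theorem, $c_{m,m}$ increases strictly with $m$. It tends to infinity, because the middle off-diagonal entries are of order $m^{3/2}$ and the diagonal is $O(m)$.

Take $c=c_{m,m}$ for a moment. A polynomial of degree at most $m$ is then an eigenfunction with $s=m$. It has at most $m$ nodes, so Eq. (24) gives $\operatorname{ind}J(m)\le m$. The block $J_m(m)$ already has $m$ negative eigenvalues, and therefore $J_{>m}(m)\ge0$. Now $c$ enters $J$ only through $-cI$, and $X\ge0$. Hence, for every $c$,

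$$J_{>m}(s)\ge c_{m,m}-c\qquad(s\le m). \tag{26}$$

Choose any integer $k\ge\max(s,0)$ with $c<c_{k,k}$. For $k<j\le m$, the finite continued fraction

$$d_j-e_j^2/\big(d_{j+1}-\cdots-e_{m-1}^2/d_m\big)$$

is the minimum of $J(s)[F]$ over vectors supported on $j,\dots,m$ with $F_j=1$. It decreases with $m$, and by Eq. (26) it has a limit $\pi_j\ge c_{k,k}-c>0$.

The formula $\rho_j=e_j/\pi_{j+1}$ extends Eq. (23) to all $j\ge k$. By back substitution, the square-summable solutions of the rows $j>k$ are exactly those with $F_{j+1}=-\rho_jF_j$ for all $j\ge k$. The remaining rows say that $(F_0,\dots,F_k)$ is a null vector of $J_k-e_k\rho_kP_k$. We have obtained the following result.

**Theorem 1.** *Let $s$ be real, and let $k\ge\max(s,0)$ be any integer with $c<c_{k,k}$. Then $E(s)$ is an energy level of Eq. (11) if and only if*

$$\Delta_k(s)=\Delta_{k-1}(s)\ \cfrac{e_k^2}{d_{k+1}-\cfrac{e_{k+1}^2}{d_{k+2}-\cfrac{e_{k+2}^2}{d_{k+3}-\cdots}}}. \tag{27}$$

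*The continued fraction converges for all $s\le k$. The normalized wave function is*

$$\Psi(r)=\frac{q^{\nu+1}}{\sqrt{X[F]}}\;r^{\nu+1-N/2}\exp\left(-\sqrt{\frac{\mu a_1}2}\,r^2-\sqrt{\frac\mu{2a_1}}\,a_2r\right)\sum_{j\ge0}F_j\,p_j(qr), \tag{28}$$

*with $F$ as constructed above. If $s$ is not a nonnegative integer, one may take*

$$F_j=\frac{(-1)^j\Delta_{j-1}}{e_0\cdots e_{j-1}}.$$

The series in Eq. (28) also converges uniformly on compact sets, including the origin. Indeed, by Eqs. (10) and (18), the transfer matrices of the recurrence for $p_j(x)$ tend to a matrix with the double eigenvalue $-1$. So $|p_j(x)|\le e^{o(j)}$ on such sets.

### 3.4 Upper and lower bounds

Truncating $J$ gives Rayleigh–Ritz upper bounds. For lower bounds we change only the last diagonal entry:

$$L_m(s)=J_m(s)-2(m-s)\gamma_{2m+1}P_m,\qquad \det L_m=\Delta_m-2(m-s)\gamma_{2m+1}\Delta_{m-1}. \tag{29}$$

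The argument is in the spirit of the method of intermediate problems [19], with the split matrix $J(m)$ as the base problem. The change made to $X$ is the one that turns Gauss quadrature into Gauss–Radau quadrature [20].

Let $s\le m$ and $c\le c_{m,m}$. Split a finite sequence $F$ into $F'=(F_0,\dots,F_m)$ and the rest $F''$. In $J(s)=J(m)+2(m-s)X$, drop the squares with $j\ge m$ from Eq. (18). The squares that remain sum to $X[F']-\gamma_{2m+1}F_m^2$. Using Eq. (26), we find

$$J(s)[F]\ \ge\ L_m(s)[F']+J_{>m}(m)[F'']\ \ge\ L_m(s)[F'].$$

Therefore

$$\operatorname{ind}J_m(s)\le\operatorname{ind}J(s)\le\operatorname{ind}L_m(s), \tag{30}$$

where the first inequality holds for all real $s$. For $m\ge n$ define

$$s^+_{n,m}=\sup\{s:\ \operatorname{ind}J_m(s)\le n\},\qquad s^-_{n,m}=\sup\{s\le m:\ \operatorname{ind}L_m(s)\le n\}. \tag{31}$$

Both matrices decrease with $s$. So $s^+_{n,m}$ is the $(n+1)$-th smallest root of $\Delta_m$, and $s^-_{n,m}$ is a root of $\det L_m$ unless it equals $m$ or $-\infty$. Eqs. (24) and (30) give the second result.

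**Theorem 2.** *For every $m\ge n$ with $c\le c_{m,m}$, the level with $n$ nodes satisfies*

$$E(s^-_{n,m})\le E_{n\ell N}\le E(s^+_{n,m}). \tag{32}$$

### 3.5 Rate of convergence

**A bound uniform in $n$.** Take $s_*=s_0-1$ and $k=\max(k_0,\lceil s_n\rceil+2)$. Let $|s-s_n|\le1$, $m>k$ and $c\le c_{m,m}$. In this part, constants depend only on $\nu,b,c$. In particular, $k-s$ is bounded by such a constant.

Note that $L_m=J_m-e_m\omega_mP_m$. Put $y_m=\omega_m$ and $y_{j-1}=\varphi_j(y_j)$ for $k<j\le m$. By Eq. (22), $y_{m-1}\le\frac59$, $y_{m-2}\le0.37$, and all earlier $y_j$ are at most $0.35$.

The block of $L_m$ with indices $k+1,\dots,m$ has the positive pivots $d_j-e_jy_j$, so it is positive definite. Its $L_m$-orthogonal complement is

$$\mathcal Y=\{Y:\ Y_{j+1}=-y_jY_j\ \text{ for }k\le j<m\}.$$

Thus $L_m$ has the same index as its restriction to $\mathcal Y$. On $\mathcal Y$, keeping only the term $j=k$ of Eq. (18), we have

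$$X[Y]\ge\gamma_{2k+2}\big(\tfrac34-\tfrac59\big)^2Y_k^2,\qquad Y_m^2\le C\,(0.35)^{2(m-k)}Y_k^2.$$

Also, $e_m\omega_m/\gamma_{2k+2}\le C(1+m-k)^{3/2}$, and $0.35^2<\frac18$. Hence $e_m\omega_mY_m^2\le2\delta X[Y]$ with $\delta=C_1\,8^{-(m-k)}$. This means that $J_m(s+\delta)\le L_m(s)$ on $\mathcal Y$, and so

$$\operatorname{ind}L_m(s)\le\operatorname{ind}J_m(s+\delta). \tag{33}$$

Suppose that $\delta\le1$. At $s=s_n-\delta$, Eqs. (24), (30) and (33) give $\operatorname{ind}L_m(s_n-\delta)\le n$. At $s=s_n+\delta$ they give $\operatorname{ind}J_m(s_n+2\delta)\ge n+1$. Therefore

$$s_n-\delta\le s^-_{n,m}\le s^+_{n,m}\le s_n+2\delta. \tag{34}$$

**Decay of the coefficients.** Now fix $n$, put $s=s_n$, and let constants depend on $n$. Assume that $f$ is not a polynomial, so that $F_k\ne0$, and normalize $X[F]=1$. With $\alpha=-b/12$, Eqs. (10) and (17) give

$$
\begin{aligned}
\varepsilon^3d_j&=40-24\alpha\varepsilon+\big(36\alpha^2+3\kappa-\tfrac12-4s\big)\varepsilon^2+O(\varepsilon^3),\\
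\varepsilon^3e_j&=12\exp\big[\alpha\varepsilon+\tfrac1{48}(2\kappa+3-8s)\varepsilon^2+O(\varepsilon^3)\big],\\
\varepsilon^3e_{j-1}&=12\exp\big[\alpha\varepsilon+\tfrac1{48}(2\kappa-9-8s)\varepsilon^2+O(\varepsilon^3)\big].
\end{aligned}
$$

Put $\hat\rho_j=\frac13\exp\big[2\alpha\varepsilon-\frac1{48}(2\kappa+9+4s)\varepsilon^2\big]$. Then $\hat\rho_{j-1}=\hat\rho_j+O(\varepsilon^3)$, and

$$
\begin{aligned}
\varepsilon^3e_{j-1}/\hat\rho_{j-1}&=36-36\alpha\varepsilon+(18\alpha^2+3\kappa-3s)\varepsilon^2+O(\varepsilon^3),\\
\varepsilon^3e_j\hat\rho_j&=4+12\alpha\varepsilon+\big(18\alpha^2-\tfrac12-s\big)\varepsilon^2+O(\varepsilon^3).
\end{aligned}
$$

These add up to $\varepsilon^3d_j+O(\varepsilon^3)$, so $\varphi_j(\hat\rho_j)=\hat\rho_{j-1}+O(j^{-3/2})$. By Eq. (22), for large $j$,

$$|\rho_{j-1}-\hat\rho_{j-1}|\le\tfrac13|\rho_j-\hat\rho_j|+O(j^{-3/2}).$$

Iterating towards infinity gives $\rho_j-\hat\rho_j=O(j^{-3/2})$, which is summable. Multiplying the ratios, we obtain, for some $B>0$,

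$$|F_m|\sim B\;3^{-m}\,e^{-b\sqrt{2m/3}}\;m^{-(s+\nu)/2-5/4}. \tag{35}$$

**The exact error.** Let $m$ be large and $\sigma=s^\pm_{n,m}$. Let $Y$ be a null vector of $J_m(\sigma)-e_m(\sigma)y_mP_m$, where $y_m=0$ for the upper bound and $y_m=\omega_m$ for the lower bound. Thus $y_m\to y$, with $y=0$ or $y=1$ respectively.

The vector $J_m(s)F'$ has only one nonzero component, the last one, which equals $e_m(s)\rho_mF_m$. Since $J_m(s)-J_m(\sigma)$ is the truncation of $2(\sigma-s)X$, symmetry gives

$$2(\sigma-s)\,X(F',Y)=\big[e_m(s)\rho_m-e_m(\sigma)y_m\big]F_mY_m. \tag{36}$$

We have $Y_{j+1}=-y_jY_j$ for $k\le j<m$, where $y_{j-1}=\varphi_j(y_j)$ is now evaluated at $\sigma$. The derivatives $\partial\varphi_j/\partial s$ are uniformly bounded, and $\sigma-s=O(8^{-m})$ by Eq. (34). Hence Eq. (22) gives

$$|y_j-\rho_j|\le C\,3^{-(m-j)},\qquad k\le j\le m. \tag{37}$$

In particular, $J_k(\sigma)-e_k(\sigma)y_kP_k$ tends to $J_k(s)-e_k(s)\rho_kP_k$, whose kernel is spanned by $(F_0,\dots,F_k)$. We may therefore scale $Y$ so that $Y_j\to F_j$ for each fixed $j$. The uniform geometric decay of $Y_j$ then gives $X(F',Y)\to1$.

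Next, $Y_m/F_m=(Y_k/F_k)\prod_{j=k}^{m-1}(y_j/\rho_j)$. For fixed $i$ we have $\rho_{m-i}\to\frac13$, while $y_{m-i}$ tends to the $i$-th iterate of $y$ under the map $v\mapsto1/(\frac{10}3-v)$. That iterate is $Z_{i-1}/Z_i$, where

$$Z_i=3^i-\zeta\,3^{-i},\qquad \zeta=\frac{1/3-y}{3-y}.$$

Eq. (37) justifies passing to the limit in the product, which telescopes:

$$\frac{Y_m}{F_m}\to\prod_{i\ge1}\frac{3Z_{i-1}}{Z_i}=1-\zeta=\frac{8}{3(3-y)}.$$

Finally, $e_m\sim12(m/6)^{3/2}$. Substitution into Eq. (36) yields

$$s^+_{n,m}-s_n\sim\frac{16}9\Big(\frac m6\Big)^{3/2}F_m^2,\qquad s_n-s^-_{n,m}\sim\frac{16}3\Big(\frac m6\Big)^{3/2}F_m^2. \tag{38}$$

Eqs. (34), (35) and (38) prove the third result.

**Theorem 3.** *(a) There is a constant $C=C(\nu,b,c)$ such that, for all $n$ and all $m\ge s_n+C$,*

$$0\le s^+_{n,m}-s^-_{n,m}\le C\,8^{-(m-s_n)}. \tag{39}$$

*(b) If the series (28) for the $n$-th state does not terminate, there is $K_n>0$ such that, as $m\to\infty$,*

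$$s^+_{n,m}-s_n\sim K_n\,\frac{e^{-b\sqrt{8m/3}}}{m^{\,s_n+\nu+1}}\;9^{-m},\qquad \frac{s_n-s^-_{n,m}}{s^+_{n,m}-s_n}\to3. \tag{40}$$

Thus $2n+O(\sqrt n)+d/\log_{10}8+O(1)$ rows suffice to enclose the $n$-th level to $d$ decimal places. By part (b), the combination $\frac14(3s^+_{n,m}+s^-_{n,m})$ has an error of smaller order than either bound.

## 4. Discussion of Results

### 4.1 Special Cases

**I. Polynomial states.** If $f$ is a polynomial of degree $m$, row $m+1$ of Eq. (19) forces $e_m=0$. Then $s=m$ and $c=c_{m,i}$ for some $i$. At this coupling, Eq. (26) gives $\operatorname{ind}J(m)=i$, so the state has $i$ nodes.

The series for the $n$-th state therefore terminates exactly when $c=c_{m,n}$ for some $m\ge n$, and then $s_n=m$. These are the known conditional solutions [2, 3]. Theorem 3(b) covers all other states.

**II. The formula of Ref. [1].** That formula asserts $s_n=n$. The level $s_n$ decreases strictly with $c$, and it equals $n$ at $c=c_{n,n}$. Hence

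$$\operatorname{sign}\big[E_{n\ell N}-E(n)\big]=\operatorname{sign}\,(c_{n,n}-c). \tag{41}$$

Since $c_{n,n}$ increases strictly to infinity, the formula is exact for at most one $n$ at given couplings, $\ell$ and $N$. It is too low for all large $n$.

**III. Pseudoharmonic potential.** For $a_2=a_3=0$ we have $H=H_0$ and $s_n=2n$. Eq. (2) then gives the familiar spectrum. The odd values of $s$ admitted in [1] do not occur.

**IV. Closed bounds for the ground state.** Put $\beta=\gamma_1+\gamma_2=-\Phi''(b)/\Phi'(b)$. Eqs. (7), (17) and (29) give

$$\det L_1=\eta(\eta+b)-2(2\nu+1)+2(1-s)(\eta\beta+2\nu+1).$$

Suppose that $\eta(\eta+b)\le2(2\nu+1)$, which means $c_{1,0}\le c\le c_{1,1}$, and that $\eta\beta+2\nu+1>0$. Then $L_1$ is positive definite to the left of the single root of its determinant. Using $L_1$ and $J_0$, we obtain

$$\frac{\eta\,(\eta+b+2\beta)}{2\,(\eta\beta+2\nu+1)}\le s_0\le\frac{\eta}{2\gamma_1}. \tag{42}$$

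The two sides agree to first order in $\eta$, and both are exact at $\eta=0$.

### 4.2 Mass Spectra of Heavy Quarkonia

For constituent masses $m_1$ and $m_2$, Theorem 2 encloses every meson mass of the model:

$$m_1+m_2+E(s^-_{n,m})\le M_{n\ell N}\le m_1+m_2+E(s^+_{n,m}). \tag{43}$$

The masses decrease strictly with the Coulomb coupling $a_3$, which is absent from the fits in [1]. By Eq. (41), no value of $a_3$ makes the formula used there exact for two $S$ states of the same meson. Those fits would therefore have to be repeated with Eq. (43). No fit or numerical calculation is reported here.

The growth of the masses with $N$ observed in [1] does hold for the true spectrum. Raising $N$ raises $\nu^2$ and adds a positive multiple of $x^{-2}$ to $H$, so every level rises by the min–max principle.

### 4.3 Comparison with Other Methods

The continued fractions of [8, 9] use the Taylor coefficients $f_j$ of $f$, which here obey

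$$(j+1)(j+1+2\nu)f_{j+1}=(bj+\eta)f_j+2(j-1-s)f_{j-1}.$$

The two formal solutions of this recurrence differ in size only by a factor of about $e^{b\sqrt{2j}}$. The separation is weaker than geometric, and it reverses when $b$ changes sign. In Eq. (19) the limiting ratios are $-\frac13$ and $-3$ for all couplings, which is why Eq. (27) needs no condition on the sign of $a_2$.

The trial space behind $s^+_{n,m}$ is the one used variationally in [3]. Theorems 2 and 3 supply its exact convergence rate and a matching lower bound of the same cost.

The method has three limitations. It requires $a_1>0$, as does Ref. [1]. The constants $C$ and $K_n$ are not evaluated, although the enclosure (32) does not need them. Also, the forward recurrence (7) amplifies rounding errors, so it should be used with extended precision.

## 5. Summary and Conclusion

The radial equation with the generalized Cornell potential has been reduced to the tridiagonal matrix (17), whose entries follow from the logarithmic derivative of the Laplace transform (4). The energies are given by Eq. (2) at the roots of Eq. (27), and the wave functions by Eq. (28), with no constraint relating the couplings. Every level is enclosed by roots of two explicit polynomials. The enclosure shrinks geometrically, uniformly over the spectrum, and obeys the sharp law (40). The polynomial solutions appear as the cases in which the series terminates, and the earlier closed formula holds exactly when $c=c_{n,n}$.
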